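\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bes}{\dot{B}^{-1,\infty}_{\infty}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof of norm inflation]{A short proof of norm inflation for the
Navier-Stokes equations in the largest critical space in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bourgain and Pavlovi\'c that the
Navier-Stokes equations on $\R^3$ exhibit norm inflation in $\Bes$ from Schwartz
data. Our data are one horizontal vector field multiplied by a lacunary cosine
sum in the vertical variable. A crude bound in the Wiener algebra keeps the
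solution smooth, and the growth is read off by testing the equation against one
fixed function. We neither use the Koch-Tataru space nor compute the second
Picard iterate.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof that the three dimensional
Navier-Stokes equations are ill-posed in the Besov space $\Bes$, a fact
discovered by Bourgain and Pavlovi\'c \cite{BP}.

The velocity $u(x,t)\in\R^3$ and the pressure $p(x,t)\in\R$ of a viscous
incompressible fluid filling $\R^3$ obey
\begin{equation}\label{ns}
\partial_t u+(u\cdot\nabla)u+\nabla p=\nu\Delta u,\qquad
\dv u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
where $\nu>0$. These equations are preserved by the scaling
$u\mapsto\lambda u(\lambda x,\lambda^2t)$, and a space of initial data is
called critical if this scaling leaves its norm unchanged. The basic examples
are
\[
\dot H^{\frac12}\hookrightarrow L^3\hookrightarrow BMO^{-1}\hookrightarrow\Bes .
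\]
Small data generate global solutions in $L^3$, by Kato \cite{Ka}, and in
$BMO^{-1}$, by Koch and Tataru \cite{KT}. The last space in the chain contains
every translation invariant critical Banach space of tempered distributions
(see \cite{Ca}), and there small data need not remain small.

\begin{thm}[Bourgain-Pavlovi\'c]\label{main}
Let $\delta>0$. There are a divergence free field $u_0\in\mathcal S(\R^3)$,
a time $0<T<\delta$ and a smooth solution $(u,p)$ of \eqref{ns} on
$\R^3\times[0,T]$ such that
\[
\|u_0\|_{\Bes}\le\delta
\qquad\text{and}\qquad
\|u(T)\|_{\Bes}>\frac1\delta .
\]
\end{thm}

The proof in \cite{BP} starts from a lacunary sum of pairs of plane waves. It
splits the second Picard iterate according to three types of frequency
interaction, and controls the remainder in the Koch-Tataru space by an
induction over many time intervals. Ill-posedness in $\dot B^{-1,q}_\infty$ was
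later obtained by Yoneda \cite{Yo} for $q>2$ and by Wang \cite{Wa} for
$1\le q\le2$. The simplest earlier argument that we know is that of Cheskidov
and Dai \cite{CD}, who replace the Koch-Tataru space by $L^\infty$ estimates
(cf.\ \cite{Yo}). They still compute the second iterate, estimate its three
parts, and balance several parameters so that the remainder is smaller than the
growing part. Their solutions are periodic, so a localization argument would
also be needed to reach Schwartz data.

Our approach rests on two observations. First, if $a$ is a divergence free
Schwartz field whose third component vanishes, then for every smooth
$F=F(x_3,t)$ the field $U=Fa$ satisfies
\begin{equation}\label{key}
\dv U=0,\qquad (U\cdot\nabla)U=F^2\,(a\cdot\nabla)a .
\end{equation}
No derivative falls on $F$. Hence $F$ may oscillate rapidly, and we can bound
$y=u-U$ without distinguishing between frequency interactions. The factor $a$
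provides the decay in space. Second, there is no need to show that $y$ is
smaller than the growth we are looking for. When the equation is tested against
a fixed function on $[0,T]$, every error term containing $y$ gains a factor
$\sqrt T$. With $r$ frequencies in $F$, our bound on $y$ is $r^2$ and the
growth is only $r^{1/3}$, but $\sqrt T=2^{-r}$. The integer $r$ is the only
parameter, and the only result we quote is classical local existence.

Several ingredients come from earlier work. The mechanism, in which many
lacunary high frequencies feed the same low frequencies, is that of \cite{BP}.
Closing the estimate for $y$ in an unweighted norm of $L^\infty$ type follows
\cite{Yo,CD}, and the Wiener algebra is a familiar tool for norm inflation in
dispersive equations, see e.g.\ \cite{Oh}. Fields of the form $\cos(kx_3)\,a(x)$
are a standard example of oscillating data, see Chemin and Gallagher \cite{CG}.
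Germain \cite{Ge}, in a construction related to that of Montgomery-Smith
\cite{MS}, used lacunary sums of wave packets to show that the second iterate
is unbounded even as a map into $\mathcal S'$. On the torus, Barker, Prange and
Tan \cite{BPT} obtained norm inflation from horizontal plane waves, and the
time integral of the averaged stress of a decaying oscillation drives the
construction of Palasek \cite{Pa}.

\subsection*{Organization of the paper}
Section \ref{prel} fixes the notation and states the local existence theorem.
Theorem \ref{main} is proved in Section \ref{pr}.

\section{Preliminaries}\label{prel}

\subsection{Notation}
Vectors and matrices carry the Euclidean norm, $\langle\cdot,\cdot\rangle$ is
the inner product of $L^2(\R^3)$, and $\PP$ is the Leray projection. As in
\cite{BP}, we use the norm
\[
\|f\|_{\Bes}=\sup_{t>0}\,t^{\frac12}\|e^{t\Delta}f\|_{L^\infty}.
\]

We write $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}\,d\xi$ and call the support of
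$\hat f$ the spectrum of $f$. The norm of the Wiener algebra is
$\|f\|_A=\int|\hat f|\,d\xi$. We have $H^2\hookrightarrow A$ by the
Cauchy-Schwarz inequality, and
\begin{equation}\label{alg}
\|f\|_{L^\infty}\le\|f\|_A,\quad
\|f\otimes h\|_A\le\|f\|_A\|h\|_A,\quad
\|\cos(kx_3)f\|_A\le\|f\|_A .
\end{equation}
The symbol of $\PP$ is an orthogonal projection and
$|\xi|e^{-t|\xi|^2}\le t^{-1/2}$. Therefore
\begin{equation}\label{heat}
\|e^{t\Delta}\PP f\|_A\le\|f\|_A,\qquad
\|e^{t\Delta}\PP\dv G\|_A\le t^{-\frac12}\|G\|_A
\end{equation}
for vector fields $f$ and matrix fields $G$.

If $u$ solves \eqref{ns} with viscosity $1$, then $\nu u(x,\nu t)$ solves it
with viscosity $\nu$. Since $\delta$ is arbitrary, we take $\nu=1$ from now on.

\subsection{The result of Leray}
The following goes back to Leray \cite{Le}. For a modern account see
\cite[Section 5]{Ta}.

\begin{thm}\label{local}
For every divergence free $u_0\in\mathcal S(\R^3)$ there are $T^*\in(0,\infty]$
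and a smooth solution $(u,p)$ of \eqref{ns} on $\R^3\times[0,T^*)$ such that
$u\in C^1([0,T^*);H^m)$ for all $m$ and
\begin{equation}\label{proj}
\partial_tu=\Delta u-\PP(u\cdot\nabla)u .
\end{equation}
If $T^*<\infty$, then $\|u(t)\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{thm}

The blow-up criterion is often stated with the $H^1$ norm. That form implies
the one above, by the energy inequality and the estimate
$\frac{d}{dt}\|\nabla u\|_{L^2}^2\le\|u\|_{L^\infty}^2\|\nabla u\|_{L^2}^2$.

\section{Proof of Theorem \ref{main}}\label{pr}

We write the solution as $u=U+y$, with $U$ explicit and of the form
\eqref{key}. We first estimate $U$, then bound $y$, and finally test the
equation.

\subsection{Choice of initial data}
Fix a real function $\psi\in\mathcal S(\R^3)$, $\psi\neq0$, with spectrum in
$\{|\xi|\le1\}$, and put
\[
a=(\partial_2\psi,-\partial_1\psi,0),\qquad
b=(a\cdot\nabla)a,\qquad
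\varphi=\curl\curl b .
\]
Then $a\ne0$, and we normalize $\psi$ so that $\|a\|_A=1$. It follows that
$\|b\|_A\le\|a\|_A\|\nabla a\|_A\le1$. The Schwartz fields $b$ and $\varphi$
have spectrum in $\{|\xi|\le2\}$, and $\dv\varphi=0$. Moreover
\begin{equation}\label{kappa}
\kappa:=\langle b,\varphi\rangle=\|\curl b\|_{L^2}^2>0 .
\end{equation}
Indeed, $b_3=0$, so $\curl b=0$ would give $\partial_3b=0$ and hence $b=0$,
whereas integration by parts gives $\int x\cdot b\,dx=-\int|a|^2\,dx\neq0$.

Let $r\ge2$ be an integer. It will tend to infinity while $a$, $b$ and
$\varphi$ stay fixed. Set
\[
\eps=r^{-1/3},\qquad T=4^{-r}.
\]
In all sums below, $k$ runs over the $r$ numbers
$2^{r+1},2^{r+2},\dots,2^{2r}$. We define
\begin{equation}\label{data}
F(x_3,t)=\eps\sum_k k\,e^{-k^2t}\cos(kx_3),\qquad U=Fa,\qquad u_0=U(\cdot,0).
\end{equation}
Since $\dv a=0$ and $a\cdot\nabla F=0$, the identities \eqref{key} hold. In
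particular $u_0$ is a divergence free Schwartz field.

\subsection{Analysis of $U$}
Consider the decreasing function
\[
g(t)=\eps\sum_k k\,e^{-k^2t/4}.
\]
The intervals $(k/2,k)$ are disjoint, so
\begin{equation}\label{g1}
g(t)\le2\eps\sum_k\int_{k/2}^ke^{-z^2t/4}\,dz
\le2\eps\int_0^\infty e^{-z^2t/4}\,dz\le4\eps\,t^{-\frac12}.
\end{equation}
Each function $ke^{-k^2t/4}$ has norm $\sqrt2$ in $L^2(0,\infty)$, so the
triangle inequality gives
\begin{equation}\label{g2}
\int_0^\infty g(t)^2\,dt\le2\eps^2r^2 .
\end{equation}

On the spectrum of $\cos(kx_3)\,a$ we have $k-1\le|\xi|\le k+1$, hence
$|\xi|^2\ge k^2/4$ and $\big||\xi|^2-k^2\big|\le3k$. Thus, by \eqref{alg},
\begin{equation}\label{sizes}
\|e^{t\Delta}u_0\|_A\le g(t),\qquad
\|U(t)\|_A\le g(t),\qquad
\|F(t)^2b\|_A\le g(t)^2 .
\end{equation}
The first of these bounds and \eqref{g1} show that the data are small:
\begin{equation}\label{small}
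\|u_0\|_{\Bes}\le4\eps .
\end{equation}
On the same spectrum the mean value theorem gives
$|e^{-t|\xi|^2}-e^{-tk^2}|\le3kt\,e^{-k^2t/4}$, and therefore
\begin{equation}\label{diff}
\|e^{t\Delta}u_0-U(t)\|_A\le\eps\sum_k3k^2t\,e^{-k^2t/4}\le5\eps r .
\end{equation}

Next we identify the source of the growth. The function $F^2$ is the sum of
its mean in $x_3$, namely $\frac{\eps^2}2\sum_kk^2e^{-2k^2t}$, and of multiples
of $\cos(mx_3)$ with $m\ge2^{r+1}>4$. The Schwartz function $b\cdot\varphi$ has
spectrum in $\{|\xi|\le4\}$, so its integral against each of these cosines
vanishes. Since $k^2T\ge4$, we obtain
\begin{equation}\label{growth}
\int_0^T\langle F^2b,\varphi\rangle\,dt
=\frac{\kappa\eps^2}4\sum_k\big(1-e^{-2k^2T}\big)
\ge\frac\kappa5\,\eps^2r .
\end{equation}

\subsection{Analysis of $y$}
Let $u$ be the solution given by Theorem \ref{local}, and let $y=u-U$. Then
$y\in C([0,T^*);A)$ and $y(0)=0$. By \eqref{key},
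\begin{equation}\label{split}
(u\cdot\nabla)u=F^2b+\dv G,\qquad G=U\otimes y+y\otimes U+y\otimes y .
\end{equation}
By \eqref{alg}, \eqref{g1} and \eqref{sizes},
\begin{equation}\label{G}
\|G(t)\|_A\le8\eps r^2t^{-\frac12}+r^4
\qquad\text{whenever }\|y(t)\|_A\le r^2 .
\end{equation}
We claim that for all large $r$
\begin{equation}\label{ybound}
T^*>T\qquad\text{and}\qquad\|y(t)\|_A<r^2\quad\text{for }0\le t\le T .
\end{equation}

Suppose that $\|y\|_A$ reaches the value $r^2$ in $[0,T]\cap[0,T^*)$, and let
$t$ be the first time at which it does. Duhamel's formula for \eqref{proj}
reads
\[
y(t)=e^{t\Delta}u_0-U(t)
-\int_0^te^{(t-\tau)\Delta}\PP\big[F^2b+\dv G\big](\tau)\,d\tau .
\]
Applying \eqref{diff}, \eqref{heat}, \eqref{sizes} and \eqref{G}, and then
\eqref{g2}, we find
\begin{align*}
r^2&\le5\eps r+\int_0^tg(\tau)^2\,d\tau
+\int_0^t\frac{8\eps r^2\tau^{-\frac12}+r^4}{(t-\tau)^{\frac12}}\,d\tau\\
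&\le r^2\Big(\frac{5\eps}r+2\eps^2+8\pi\eps+2r^2\sqrt T\Big).
\end{align*}
The last bracket tends to $0$ as $r\to\infty$, so this is impossible for large
$r$. Hence $\|y\|_A<r^2$ on $[0,T]\cap[0,T^*)$. On that interval
$\|u\|_{L^\infty}\le g(0)+r^2$, so $T^*>T$ by Theorem \ref{local}. This proves
\eqref{ybound}.

\subsection{Conclusion of the proof}
We pair \eqref{proj} with $\varphi=\PP\varphi$ and integrate over $[0,T]$. The
spectra of $U(t)$ and $\varphi$ are disjoint, so
$\langle u_0,\varphi\rangle=\langle U(t),\Delta\varphi\rangle=0$. In view of
\eqref{split}, the result is
\[
\langle u(T),\varphi\rangle+\int_0^T\langle F^2b,\varphi\rangle\,dt
=\int_0^T\big(\langle y,\Delta\varphi\rangle
+\langle G,\nabla\varphi\rangle\big)\,dt .
\]
By \eqref{ybound} and \eqref{G}, the absolute value of the right-hand side is
at most
\[
r^2T\,\|\Delta\varphi\|_{L^1}
+\big(16\eps r^2\sqrt T+r^4T\big)\|\nabla\varphi\|_{L^1},
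\]
which tends to $0$ because $T=4^{-r}$. So \eqref{growth} gives, for large $r$,
\begin{equation}\label{large}
|\langle u(T),\varphi\rangle|\ge\frac\kappa6\,\eps^2r=\frac\kappa6\,r^{1/3}.
\end{equation}

Since $\hat\varphi$ is smooth and compactly supported, $\varphi=e^{\Delta}\chi$
for a fixed Schwartz field $\chi$. Thus
\[
|\langle u(T),\varphi\rangle|=|\langle e^{\Delta}u(T),\chi\rangle|
\le\|\chi\|_{L^1}\|u(T)\|_{\Bes}.
\]
Together with \eqref{small} and \eqref{large}, this shows that for all large
$r$
\[
T=4^{-r},\qquad
\|u_0\|_{\Bes}\le4r^{-1/3},\qquad
\|u(T)\|_{\Bes}\ge\frac{\kappa\,r^{1/3}}{6\|\chi\|_{L^1}} .
\]
As $\kappa>0$ by \eqref{kappa}, Theorem \ref{main} follows on taking $r$ large
in terms of $\delta$. \qed

\begin{rem}
The same proof covers the range $2<q<\infty$ of \cite{Yo,CD}. The norm of $u_0$
in $\dot B^{-1,q}_\infty$ is that of
$t^{1/2}\|e^{t\Delta}u_0\|_{L^\infty}$ in $L^q(dt/t)$. It is at most
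$4\eps r^{1/q}$, by \eqref{sizes}, \eqref{g1} and the identity
$\int_0^\infty t^{-1/2}g\,dt=2\sqrt\pi\,\eps r$. The argument used only that
$\eps\to0$ and $\eps^2r\to\infty$, so we may take $\eps=r^{-\theta}$ with
$1/q<\theta<1/2$. Since $\varphi$ does not depend on $r$, the fields $u(T)$ are
unbounded even in $\mathcal S'$.
\end{rem}

\end{document}
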